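\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\la}{\triangleright}
\newcommand{\ud}{\underline\delta}
\newcommand{\dd}{\mathrm d}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE LIE DOUBLE-BOSONISATION BY TWISTING}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We give a short proof of Majid's double-bosonisation
theorem, which makes a Lie bialgebra $\fb\oplus\g\oplus\fc$ out of a
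quasitriangular Lie bialgebra $\g$ and two dually paired braided-Lie
bialgebras $\fb,\fc$. We first let $\fb$ and $\fc$ commute, in which case the
axioms take a few lines. The cross bracket then arises from twisting by the
pairing. Dimensions are arbitrary and the pairing may be degenerate. We also
obtain the quasitriangular structure of the result, and short proofs of the
transmutation and biproduct theorems.
\end{quote}

\section{Introduction}

A complex simple Lie algebra can be assembled from a Levi subalgebra and two
opposite nilpotent subalgebras. The nilpotent pieces are in general not Lie
bialgebras, because their cobrackets miss the cocycle condition by a term
coming from the classical $r$-matrix. Majid~\cite{Ma:blie} axiomatised such
objects as braided-Lie bialgebras. The culminating result of his paper is the
double-bosonisation theorem \cite[Thm.~3.10]{Ma:blie}, the Lie counterpart of
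the quantum group construction in~\cite{Ma:dbos}. It says that any two dually
paired braided-Lie bialgebras can be joined in this way to the quasitriangular
Lie bialgebra acting on them. Sommerh\"auser~\cite{Som} has a similar
construction, according to the account in~\cite{Gra}, where the theorem is
applied to Kac--Moody algebras.

The difficulty lies in the cross bracket $[\fb,\fc]$, which has components in
all three summands. The proof in~\cite{Ma:blie} first establishes single
bosonisation and applies it on each side. It then expands the mixed cocycle
condition into nearly thirty terms and outlines their cancellation, and for
the Jacobi identity it appeals to the analogy with the quantum case. One can
also describe the result as a quotient of the Drinfeld double of a single
bosonisation, see \cite[Sec.~1]{Gra}. This again presupposes single
bosonisation and, as it stands, yields the dual of $\fb$ rather than an
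arbitrary paired $\fc$.

Our proof never substitutes the cross bracket into an axiom. It rests on two
coboundaries. When $\fb$ and $\fc$ commute, subtracting the coboundary of $r$
from the cobracket leaves a covariant map vanishing on $\g$, for which the
cocycle condition is almost the definition of a braided-Lie bialgebra. The
cross bracket is in turn the coboundary of the pairing, taken with respect to
the dual Lie algebra. The equation which allows one to twist by this
coboundary is exactly the definition of a dual pairing.

The tools are not new. Twisting is due to Drinfeld~\cite{Dri:qua}, and the
dual form needed here is in \cite[Ex.~8.1.8]{Ma:book} and
\cite[Sec.~3.1]{GG}. The idea of switching on cross relations by a cocycle made
from a pairing comes from Hopf algebra theory. Doi and Takeuchi~\cite{DT}
obtained the quantum double like this, and Masuoka~\cite{Mas} the quantised
enveloping algebras. What we contribute is the resulting proof of the Lie
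theorem in its full generality.

Section~2 contains the definitions and two standard lemmas, which we prove so
that nothing has to be quoted. Section~3 proves the theorem and its
quasitriangular supplement. Section~4, which is not needed for these, gives
examples and treats the two other theorems of~\cite{Ma:blie}. The ground field
$k$ is any field of characteristic different from $2$. Vector spaces may be
infinite-dimensional, and $V^*$ is the full algebraic dual.

\section{Braided-Lie bialgebras and twisting}

We write $r=r^{(1)}\otimes r^{(2)}$ for tensors and $u_{(1)}\otimes u_{(2)}$
for the cobracket of $u$, omitting sums, and $\tau$ for the flip. For a Lie
algebra $L$, a tensor $r\in L\otimes L$ and a linear map
$\gamma:L\to L\otimes L$, put
\[
\dd r(u)=\ad_u r,\qquad
\dd\gamma(u,v)=\ad_u\gamma(v)-\ad_v\gamma(u)-\gamma([u,v]),
\]
so that $\dd\dd r=0$. A Lie bialgebra is a Lie algebra with a Lie cobracket
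$\delta$ obeying the cocycle condition $\dd\delta=0$. A Lie bialgebra $\g$ is
\emph{quasitriangular}~\cite{Dri} if $\delta=\dd r$, where the symmetric tensor
$t=r+\tau(r)$ is invariant and
\[
\mathrm{CYB}(r):=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.
\]
It is \emph{factorisable} if in addition $t:\g^*\to\g$ is surjective. Our $t$
is the $2r_+$ of~\cite{Ma:blie}.

\begin{defin}[\cite{Ma:blie}]
Let $\g$ be quasitriangular. A \emph{braided-Lie bialgebra} over $\g$ is a
$\g$-module $\fb$ with a covariant Lie bracket and a covariant Lie cobracket
$\ud$ such that $\dd\ud=\psi$, where
\[
\psi(x,y)=t^{(1)}\la x\otimes t^{(2)}\la y-t^{(1)}\la y\otimes t^{(2)}\la x.
\]
Two of these, $\fb$ and $\fc$, are \emph{dually paired} if there is a
$\g$-invariant bilinear map $\pair{\ ,\ }:\fc\times\fb\to k$ with
\[
\pair{\phi,[x,y]}=\pair{\ud\phi,x\otimes y},\qquad
\pair{[\phi,\chi],x}=\pair{\phi\otimes\chi,\ud x}
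\qquad(x,y\in\fb,\ \phi,\chi\in\fc).
\]
\end{defin}

We handle cobrackets by transposing them. Products of functionals separate the
points of $L^{\otimes n}$. Hence $\delta:L\to L\otimes L$ is a Lie cobracket if
and only if $[f,h]=(f\otimes h)\circ\delta$ is a Lie bracket on $L^*$. In that
case the coadjoint action of $L^*$ preserves $L\subseteq L^{**}$, where it is
given by
\begin{equation}\label{coad}
f\cdot u=u_{(1)}f(u_{(2)}),\qquad h(f\cdot u)=[h,f](u).
\end{equation}
So $L^*$ also acts on bilinear forms on $L$, by
$(f\cdot B)(u,v)=-B(f\cdot u,v)-B(u,f\cdot v)$.

Given any antisymmetric bracket on the Lie coalgebra $L$, set
$\mu_f(u,v)=f([u,v])$. Then
$(f\otimes h)(\ad_u\delta v)=\mu_f(u,h\cdot v)-\mu_h(u,f\cdot v)$, and
therefore
\begin{equation}\label{selfdual}
(f\otimes h)\circ\dd\delta=f\cdot\mu_h-h\cdot\mu_f-\mu_{[f,h]}.
\end{equation}
This is the familiar self-duality of the cocycle condition: $\dd\delta=0$ if
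and only if $f\mapsto\mu_f$ is a $1$-cocycle of $L^*$. It does not require the
Jacobi identity on $L$. For a finite-dimensional braided-Lie bialgebra $\fb$,
it says that $\dd\ud$ for $\fb^*$ is the transpose of $\dd\ud$ for $\fb$. The
same holds for $\psi$ since $t$ is symmetric, so $\fb^*$ is a braided-Lie
bialgebra dually paired with $\fb$.

\begin{lemma}\label{pq}
Let $\g$ be a Lie bialgebra with $\delta=\dd r$, and define $p,q:\g^*\to\g$ by
$p(\alpha)=\alpha(r^{(1)})r^{(2)}$ and $q(\alpha)=-r^{(1)}\alpha(r^{(2)})$.
Each of $p,q$ is a Lie algebra map if and only if $\mathrm{CYB}(r)=0$.
\end{lemma}

\begin{proof}
From $\delta=\dd r$ we have
\[
\mathrm{CYB}(r)=[r_{13},r_{23}]-(\delta\otimes\id)r
=[r_{12},r_{13}]+(\id\otimes\delta)r.
\]
Applying $\alpha\otimes\alpha'\otimes\id$ gives
$[p\alpha,p\alpha']-p[\alpha,\alpha']$, and applying
$\id\otimes\alpha\otimes\alpha'$ gives
$[q\alpha,q\alpha']-q[\alpha,\alpha']$.
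\end{proof}

\begin{lemma}\label{twist}
Let $(L,[\ ,\ ]_0,\delta)$ be a Lie bialgebra and $\omega$ an antisymmetric
bilinear form on $L$. Write $\hat u=\omega(u,\ )\in L^*$, and suppose that for
all $u,v,w\in L$,
\begin{equation}\label{tweq}
\sum_{\rm cyclic}\omega([u,v]_0,w)=\sum_{\rm cyclic}[\hat u,\hat v](w).
\end{equation}
Then $L$ is a Lie bialgebra with the same $\delta$ and the twisted bracket
$[u,v]=[u,v]_0+\hat u\cdot v-\hat v\cdot u$.
\end{lemma}

\begin{proof}
By (\ref{coad}), $f(\hat u\cdot v-\hat v\cdot u)=(f\cdot\omega)(u,v)$. Thus
$f\mapsto\mu_f$ changes by a coboundary, and (\ref{selfdual}) shows that the
cocycle condition is preserved.

For the Jacobi identity, write $u\cdot f=-f([u,\ ]_0)\in L^*$. We have
\begin{align}
f\cdot[u,v]_0&=[f\cdot u,v]_0+[u,f\cdot v]_0
 +(v\cdot f)\cdot u-(u\cdot f)\cdot v,\label{A}\\
\widehat{[u,v]}&=[\hat u,\hat v]+u\cdot\hat v-v\cdot\hat u.\label{B}
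\end{align}
The first is the original cocycle condition with $\id\otimes f$ applied. The
second, evaluated on $w$, is a rearrangement of (\ref{tweq}), because
$\omega(\hat u\cdot v,w)=-[\hat w,\hat u](v)$ by (\ref{coad}). Using
(\ref{B}),
\begin{align*}
[[u,v],w]=[[u,v]_0,w]_0
&+\big\{[\hat u\cdot v-\hat v\cdot u,w]_0
 +(u\cdot\hat v-v\cdot\hat u)\cdot w-\hat w\cdot[u,v]_0\big\}\\
&+\big\{[\hat u,\hat v]\cdot w
 -\hat w\cdot(\hat u\cdot v-\hat v\cdot u)\big\}.
\end{align*}
Now sum over cyclic permutations of $u,v,w$, so that each term may be rotated
separately. The first term sums to zero. In the first brace, rotate the hat
onto $w$; the result vanishes by (\ref{A}) with $f=\hat w$. In the second,
rotate the hats onto $u,v$; the result is
$[\hat u,\hat v]\cdot w-\hat u\cdot(\hat v\cdot w)
+\hat v\cdot(\hat u\cdot w)=0$.
\end{proof}

\section{The double-bosonisation theorem}

We can now prove \cite[Thm.~3.10]{Ma:blie}. The second term of the cross
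bracket is misprinted in the preprint version, and we give it as in
\cite[Sec.~2]{Gra}. We write $\fc^{\op}$ for $\fc$ with its bracket negated.

\begin{theorem}\label{main}
Let $\g$ be a quasitriangular Lie bialgebra and $\fb,\fc$ dually paired
braided-Lie bialgebras over it. There is a unique Lie bialgebra structure on
$L=\fb\oplus\g\oplus\fc$ having $\g$ as a sub-Lie bialgebra and
$\fb,\fc^{\op}$ as sub-Lie algebras, with $[\xi,x]=\xi\la x$,
$[\xi,\phi]=\xi\la\phi$ and
\begin{align}
[x,\phi]&=x_{(1)}\pair{\phi,x_{(2)}}+\phi_{(1)}\pair{\phi_{(2)},x}
 +t^{(1)}\pair{\phi,t^{(2)}\la x},\label{cross}\\
\delta x&=\ud x+r^{(2)}\otimes r^{(1)}\la x
 -r^{(1)}\la x\otimes r^{(2)},\label{dx}\\
\delta\phi&=\ud\phi+r^{(2)}\la\phi\otimes r^{(1)}
 -r^{(1)}\otimes r^{(2)}\la\phi\label{dphi}
\end{align}
for $\xi\in\g$, $x\in\fb$, $\phi\in\fc$. The subscripts in (\ref{cross}) refer
to $\ud$.
\end{theorem}

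\begin{proof}
All brackets and cobrackets are prescribed, so only existence is in question.
Let $[\ ,\ ]_0$ be the bracket of the semidirect sum
$(\fb\oplus\fc^{\op})\rtimes\g$. It is the stated bracket except that
$[x,\phi]_0=0$. We show that $(L,[\ ,\ ]_0,\delta)$ is a Lie bialgebra and then
twist it.

\medskip\noindent\emph{Step 1: $\delta$ is a Lie cobracket.}
Its transpose on $L^*=\fb^*\oplus\g^*\oplus\fc^*$ restricts to the dual Lie
bracket on each summand. By (\ref{dx}) and (\ref{dphi}), the other brackets
are
\begin{equation}\label{dual}
[f,h]=0,\qquad[\alpha,f]=q(\alpha)\la f,\qquad[\alpha,h]=p(\alpha)\la h
\end{equation}
for $f\in\fb^*$, $\alpha\in\g^*$, $h\in\fc^*$. Here $\g$ acts on $\fb^*,\fc^*$
by the contragredient actions, which are by derivations since $\ud$ is
covariant. As $p,q$ are Lie algebra maps by Lemma~\ref{pq}, $L^*$ is a
semidirect sum $(\fb^*\oplus\fc^*)\rtimes\g^*$ of Lie algebras.

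\medskip\noindent\emph{Step 2: $\delta$ is a cocycle for $[\ ,\ ]_0$.}
Regard $r$ as an element of $L\otimes L$. It suffices to show that
$\gamma=\delta-\dd r$ is a cocycle. We have
\begin{equation}\label{gamma}
\gamma(\xi)=0,\qquad
\gamma(x)=\ud x+t^{(1)}\otimes t^{(2)}\la x,\qquad
\gamma(\phi)=\ud\phi+t^{(1)}\la\phi\otimes t^{(2)}.
\end{equation}
This map is $\g$-covariant and zero on $\g$, so $\dd\gamma$ vanishes when
either argument lies in $\g$. On a pair $(x,\phi)$ it vanishes because
\[
\ad_x\gamma(\phi)=-t^{(1)}\la\phi\otimes t^{(2)}\la x=\ad_\phi\gamma(x).
\]
For $x,y\in\fb$, the cobracket $\ud$ contributes $\psi(x,y)$ to
$\dd\gamma(x,y)$, and the $t$ term contributes
\begin{equation}\label{dk}
-\psi(x,y)+t^{(1)}\otimes
\big([x,t^{(2)}\la y]+[t^{(2)}\la x,y]-t^{(2)}\la[x,y]\big)=-\psi(x,y).
\end{equation}
On $\fc^{\op}$ both signs are reversed: $\ud$ contributes $-\psi$ because the
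bracket is negated, and the $t$ term contributes $+\psi$ because its tensor
factors are flipped. Hence $\dd\gamma=0$.

\medskip\noindent\emph{Step 3: twisting by the pairing.}
Put $\omega(x,\phi)=\pair{\phi,x}=-\omega(\phi,x)$, with $\omega$ zero on all
other pairs of summands. Then $\hat\xi=0$, $\hat x\in\fc^*$ and
$\hat\phi\in\fb^*$. The two duality axioms say that $x\mapsto\hat x$ and
$\phi\mapsto\hat\phi$ are Lie algebra maps $\fb\to\fc^*$ and
$\fc^{\op}\to\fb^*$. Their images commute by (\ref{dual}). Thus
$\omega([u,v]_0,\ )=[\hat u,\hat v]$ for $u,v\in\fb\oplus\fc$, and
(\ref{tweq}) holds term by term on $\fb\oplus\fc$. If one argument lies in
$\g$, say $u=\xi$, then the right side of (\ref{tweq}) is zero, and the left
side is $\omega([\xi,v]_0,w)+\omega(v,[\xi,w]_0)=0$ by invariance of the
pairing.

Lemma~\ref{twist} therefore gives a Lie bialgebra. The form $\omega$ vanishes
on each of the subcoalgebras $\fb\oplus\g$ and $\g\oplus\fc$, so their brackets
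are unchanged. Finally, $[x,\phi]=\hat x\cdot\phi-\hat\phi\cdot x$, and
(\ref{dx}), (\ref{dphi}) give
\[
-\hat\phi\cdot x=x_{(1)}\pair{\phi,x_{(2)}}+r^{(2)}\pair{\phi,r^{(1)}\la x},
\qquad
\hat x\cdot\phi=\phi_{(1)}\pair{\phi_{(2)},x}+r^{(1)}\pair{\phi,r^{(2)}\la x},
\]
where the last term uses invariance of the pairing. Their sum is
(\ref{cross}).
\end{proof}

Single bosonisation \cite[Thm.~3.5]{Ma:blie} is the case $\fc=0$, so it is a
consequence here rather than an input. Formulae (\ref{dual}) and (\ref{gamma})
also give the quasitriangular structure of \cite[Prop.~3.11]{Ma:blie}.

\begin{propos}\label{qt}
Let $\fb$ be finite-dimensional and $\fc$ its dual, with dual bases $\{e_a\}$
of $\fb$ and $\{f^a\}$ of $\fc$. Then $L$ is quasitriangular with $R=r+e$,
where $e=\sum_a f^a\otimes e_a$. It is factorisable if $\g$ is.
\end{propos}

\begin{proof}
The twist does not change brackets with $\g$, so still $\delta=\dd r+\gamma$.
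We claim that $\dd e=\gamma$. Both vanish on $\g$, since $e$ is
$\g$-invariant. Contracting (\ref{cross}) with the dual bases gives, in the
bracket of $L$ and summing over $a$,
\[
[x,f^a]\otimes e_a=\gamma(x)-f^a\otimes[x,e_a],\qquad
f^a\otimes[e_a,\phi]=[\phi,f^a]\otimes e_a-\gamma(\phi).
\]
These are the claim on $\fb$ and on $\fc$. Hence $\delta=\dd R$, and
$R+\tau(R)$ is invariant because $\delta$ is antisymmetric.

The map $L^*\to L$ associated to $R$ in the manner of $p$ kills the ideal
$\fb^*$ of $L^*$, equals $p$ on $\g^*$, and sends $\hat x\in\fc^*$ to $x$.
Since $x\mapsto\hat x$ is a covariant Lie algebra isomorphism $\fb\to\fc^*$,
this is a Lie algebra map by (\ref{dual}). So $\mathrm{CYB}(R)=0$ by
Lemma~\ref{pq}. Lastly, $R+\tau(R)$ maps $\fc^*$ onto $\fb$ and $\fb^*$ onto
$\fc$, and equals $t$ on $\g^*$.
\end{proof}

\section{Examples, transmutation and biproducts}

When $\g=0$, the proof exhibits the Drinfeld double of two dually paired Lie
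bialgebras as a twist of $\fb\oplus\fc^{\op}$, which is the Lie form of the
result in~\cite{DT}. The smallest example in which $r$ plays a role is the
following.

\begin{example}
Let $\g=kH$ with $r=\frac14H\otimes H$. Let $\fb=kx$ and $\fc=k\phi$ have zero
brackets and cobrackets, with $H\la x=-2x$, $H\la\phi=2\phi$ and
$\pair{\phi,x}=s$. Then
\[
[\phi,x]=sH,\qquad
\delta x=\tfrac12(x\otimes H-H\otimes x),\qquad
\delta\phi=\tfrac12(\phi\otimes H-H\otimes\phi).
\]
For $s=1$ this is $sl_2$ with its standard $R=\frac14H\otimes H+\phi\otimes x$.
The untwisted Lie bialgebra of Steps 1 and 2 is its contraction $s=0$.
\end{example}

The same devices, subtracting $\dd r$ and recognising a semidirect sum on the
dual, prove the transmutation theorem \cite[Thm.~3.1]{Ma:blie}.

\begin{propos}
Let $i:\g\to\ff$ be a Lie bialgebra map with $\g$ quasitriangular. Then the Lie
algebra $\ff$ is a braided-Lie bialgebra over $\g$ with
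\[
\xi\la x=[i(\xi),x],\qquad
\ud x=\delta x+r^{(1)}\la x\otimes i(r^{(2)})-i(r^{(2)})\otimes r^{(1)}\la x.
\]
\end{propos}

\begin{proof}
We have $\ud=\epsilon-\kappa$, where $\epsilon=\delta-\dd((i\otimes i)r)$ and
$\kappa(x)=i(t^{(1)})\otimes t^{(2)}\la x$. The cocycle $\epsilon$ vanishes on
$i(\g)$ and is therefore covariant. The map $\kappa$ is covariant, with
$\dd\kappa=-\psi$ as in (\ref{dk}). So $\ud$ is covariant and $\dd\ud=\psi$.

The transpose of $\ud$ is $\{f,h\}=[f,h]-Q(f)\la h+Q(h)\la f$, where
$Q=q\circ i^*:\ff^*\to\g$ is a Lie algebra map. Form the anticommutative
algebra $(\ff^*,\{\ ,\ \})\rtimes\g$. As $\g$ acts by derivations, its
Jacobiator vanishes when any argument is in $\g$, and so depends only on the
$\ff^*$ components. But $f\mapsto f+Q(f)$ is a homomorphism into this algebra
from the Lie algebra $(\ff^*,[\ ,\ ])$. Hence the Jacobiator is zero.
\end{proof}

For the biproduct theorem \cite[Thm.~3.7]{Ma:blie}, it is enough to read the
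calculation there as an equivalence. Let $\ff$ be any Lie bialgebra. A
braided-Lie bialgebra \emph{in crossed $\ff$-modules} is an $\ff$-covariant Lie
algebra $\fb$ with a Lie cobracket $\ud$ and a map $\beta:\fb\to\ff\otimes\fb$,
written $\beta(x)=x^{\bar1}\otimes x^{\bar2}$. The transpose of $\beta$ must be
an action of $\ff^*$ on $\fb^*$ by derivations, and one requires
\begin{align}
\ud(\xi\la x)&=\xi\la\ud x,\label{c1}\\
\beta(\xi\la x)&=\xi\la\beta(x)+\xi_{(1)}\otimes\xi_{(2)}\la x,\label{c2}\\
\dd\ud(x,y)&=(\id-\tau)
 (y^{\bar1}\la x\otimes y^{\bar2}-x^{\bar1}\la y\otimes x^{\bar2}),\label{c3}\\
\beta([x,y])&=y^{\bar1}\otimes[x,y^{\bar2}]
 -x^{\bar1}\otimes[y,x^{\bar2}].\label{c4}
\end{align}

\begin{propos}\label{bisum}
The formulae $[\xi,x]=\xi\la x$ and $\delta x=\ud x+(\id-\tau)\beta(x)$ give a
bijection between such structures on a vector space $\fb$ and Lie bialgebra
structures on $\fb\oplus\ff$ for which the inclusion of $\ff$ and the
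projection onto $\ff$ are Lie bialgebra maps. In particular, the kernel of a
split projection onto $\ff$ is a braided-Lie bialgebra.
\end{propos}

\begin{proof}
An antisymmetric bracket and cobracket respected by the inclusion and the
projection have exactly the stated form, with $[\fb,\fb]\subseteq\fb$. The
Jacobi identities on $\fb\oplus\ff$ and its dual say that these are semidirect
sums, which is the list of conditions preceding (\ref{c1}). The tensors
$\dd\delta(\xi,x)$ and $\dd\delta(x,y)$ are antisymmetric and have no
$\ff\otimes\ff$ component. Since
\[
\ad_x\delta\xi=-(\id-\tau)(\xi_{(1)}\otimes\xi_{(2)}\la x),\qquad
\ad_x\beta(y)=-y^{\bar1}\la x\otimes y^{\bar2}+y^{\bar1}\otimes[x,y^{\bar2}],
\]
the vanishing of their $\fb\otimes\fb$ and $\ff\otimes\fb$ components is
(\ref{c1}), (\ref{c2}) for the first and (\ref{c3}), (\ref{c4}) for the second.
\end{proof}

\section{Concluding remarks}

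Each hypothesis of Theorem~\ref{main} has one job. The Yang--Baxter equation
makes $L^*$ a semidirect sum, the axiom $\dd\ud=\psi$ makes $\gamma$ a cocycle,
and the pairing axioms give the twisting equation. Conversely, (\ref{tweq}) on
the triples $(\xi,x,\phi)$, $(x,y,\phi)$ and $(\phi,\chi,x)$ returns the three
pairing axioms. The pairing does not enter Steps 1 and 2, so the
double-bosonisations for all pairings of a given $\fb$ and $\fc$ are twists of
one Lie bialgebra.

Finally, Step 3 uses $r$ only when the cross bracket is written out. Let $\ff$
be any Lie bialgebra, and suppose that the direct sum $\fb\oplus\fc^{\op}$ is a
braided-Lie bialgebra in crossed $\ff$-modules, with $\fb,\fc$ dually paired by
an $\ff$-invariant pairing. Then Proposition~\ref{bisum} replaces Steps 1 and
2, and Step 3 gives a Lie bialgebra $\fb\oplus\ff\oplus\fc$ in which the last
term of (\ref{cross}) becomes
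$x^{\bar1}\pair{\phi,x^{\bar2}}+\phi^{\bar1}\pair{\phi^{\bar2},x}$. This is one
precise form of the double-bisum mentioned at the end of
\cite[Sec.~3]{Ma:blie}.

\end{document}
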